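\documentclass[11pt]{article}

\usepackage{times}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cube}[1]{\{-1,1\}^{#1}}
\newcommand{\GHD}[2]{\mathrm{GHD}_{#1,#2}}
\newcommand{\GHS}[1]{\mathcal{GHD}_{#1}}

\begin{document}

\title{A Simpler Gap-Hamming Lower Bound via Variance on Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Gap Hamming Distance problem, two players holding $n$-bit strings
must tell distance at most $n/2-\sqrt n$ from distance at least
$n/2+\sqrt n$. We give a short, self-contained proof of the known fact that
this takes $\Omega(n)$ bits of randomized communication. In particular, some
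message of a $k$-round protocol has length $\Omega(n/k)$, which contains the
$\Omega(n/(k^2\log k))$ bound of Brody, Chakrabarti, Regev, Vidick and
de~Wolf. The proof covers all gaps, on both the cube and the sphere.

Its one lemma says that, on a rectangle of density $p$, the inner product of
two $n$-dimensional sign vectors has variance at least $n-2\ln(1/p)$. This
follows in a few lines by revealing one vector from left to right and the
other from right to left.
\end{abstract}

\section{Introduction}

\subsection{The Gap-Hamming problem and its communication complexity}

How many bits must Alice and Bob exchange to find out whether their inputs
are positively or negatively correlated? The \emph{Gap Hamming Distance}
problem (GHD) asks this at the scale on which two random strings fluctuate.
We write bits as signs, so that Hamming distance $\Delta$ and inner product
are related by $x\cdot y=n-2\Delta(x,y)$.
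\begin{quote}
GHD: Alice holds $x\in\cube n$ and Bob holds $y\in\cube n$, and it is
guaranteed that $|x\cdot y|\ge 2\sqrt n$. They must find the sign of
$x\cdot y$.
\end{quote}
A linear lower bound for one-way protocols goes back to Indyk and
Woodruff~\cite{IW,Woodruff}. For $k$ rounds, Brody and Chakrabarti~\cite{BC}
obtained $n/2^{O(k^2)}$. Brody, Chakrabarti, Regev, Vidick and de~Wolf then
combined round elimination with concentration of measure on the sphere to
prove the following.

\begin{theorem}[\cite{BCRVW}]\label{thm:old}
For $k\ge2$, the longest message of a bounded-error $k$-round protocol for
GHD has $\Omega(n/(k^2\log k))$ bits.
\end{theorem}

Chakrabarti and Regev~\cite{CR} settled the problem by showing that the total
communication is $\Omega(n)$ however many rounds are used. Several other
proofs of their bound have appeared since, and we discuss them below.

\subsection{Our results}

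Our contribution is a simpler proof. It never looks at individual rounds, so
it gives Theorem~\ref{thm:old} in the stronger form due to Chakrabarti and
Regev.

\begin{theorem}\label{thm:informal}
A bounded-error protocol for GHD needs $\Omega(n)$ bits in total. If it has
$k$ rounds, its longest message therefore has $\Omega(n/k)$ bits.
\end{theorem}

The idea is as follows. For uniformly random inputs, $x\cdot y$ has variance
$n$. Learning its sign removes a constant fraction of that variance. We show
that $c$ bits of communication remove only $O(c)$ of it. The reason is that a
transcript confines the inputs to a rectangle $A\times B$, and on every
rectangle
\begin{equation}\label{eq:intro}
\Var(x\cdot y)\ \ge\ n-2\ln\frac{4^n}{|A|\,|B|}.
\end{equation}
To prove~\eqref{eq:intro}, subtract from each $x_i$ its expectation given the
\emph{earlier} coordinates of $x$, and from each $y_i$ its expectation given
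the \emph{later} coordinates of $y$. Call the resulting vectors $u$ and $v$.
Because the orders are opposite, all cross terms vanish and $u\cdot v$ is an
orthogonal component of $x\cdot y$. The chain rule for entropy shows that
this component alone has the variance claimed in~\eqref{eq:intro}.

\paragraph{Related work.}
The proof in~\cite{CR} combines a correlation inequality for large sets in
Gaussian space with an extension of the corruption method.
Vidick~\cite{Vidick} simplified it by bounding $\E[(x\cdot y)^2]$ from below
on large Gaussian rectangles. His inequality is the closest ancestor
of~\eqref{eq:intro}. The difference is that~\eqref{eq:intro} bounds the
\emph{centered} second moment with leading constant $1$, so it can simply be
averaged over the rectangles of a protocol. Finer information on the
distribution of $x\cdot y$ on large rectangles was obtained by Rao and
Yehudayoff~\cite{RY} and by Anselm, Ding, Gilboa and
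Grewal~\cite[Lemma~4.3]{ADGG}.

The simplest earlier proofs that we know are those of
Sherstov~\cite{Sherstov} and of Hadar, Liu, Polyanskiy and
Shayevitz~\cite{HLPS}. Sherstov passes to the gap orthogonality problem and
proves a corruption bound for it, using Talagrand's concentration inequality
and an estimate on singular values. Hadar et al.\ compare the transcripts on
correlated and on independent inputs, using a symmetric strong data
processing inequality and its tensorization. The present proof has no
counterpart of these tools. It analyzes only the uniform distribution, and
needs only the basic properties of entropy and H\"older's inequality.

The overall strategy has precedents. Girish, Sinha, Tal and Wu~\cite{GSTW}
showed, by a martingale analysis in Gaussian space, that the output $P$ of a
$c$-bit protocol satisfies $\E[P\,(x\cdot y)]=O(\sqrt c)$, and deduced the
GHD bound. Inequality~\eqref{eq:upper} below reproves their estimate.
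Sawettamalya and Yu~\cite{SY} measure progress, as we do, by the variance of
a sum conditioned on the transcript. They build on the observation of
Braverman, Garg and Woodruff~\cite{BGW} that computing a majority lowers this
variance, and they reach GHD through a general direct-sum theorem and the
lower bound for set disjointness. Finally, conditioning on a prefix of one
input and a suffix of the other is a familiar device in direct-sum
arguments~\cite{BBCR}, and changing the gap by repeating coordinates is
folklore. What is new here, to our knowledge, is inequality~\eqref{eq:intro}
with its direct proof.

\subsection{Applications to streaming}

Interest in GHD comes largely from the following reduction~\cite{IW}. The
stream consisting of all pairs $(i,x_i)$ followed by all pairs $(i,y_i)$ has
$n+\Delta(x,y)$ distinct elements. Estimating this number with relative error
$\eta=1/(4\sqrt n)$ decides GHD. The players can simulate a $p$-pass
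algorithm by handing its memory back and forth $2p-1$ times.
Theorem~\ref{thm:informal} thus recovers the known $\Omega(1/(p\eta^2))$
space bound for counting distinct elements.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the model and proves a standard entropy
estimate. Section~\ref{sec:main} states the lower bound for all parameters
and proves it.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Protocols may use public and private coins. The \emph{cost} of a protocol is
the worst-case total number of bits sent, and a \emph{round} is one message.
After the last message, a designated player outputs $1$ or $-1$. An
\emph{$\eps$-error} protocol is correct with probability at least $1-\eps$ on
each input satisfying the promise.

A \emph{rectangle} is a nonempty set $R=A\times B$ with
$A,B\subseteq\cube m$, and its \emph{density} is $\mu(R)=|A||B|/4^m$. We
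write $\E_R$ and $\Var_R$ for expectation and variance when $(x,y)$ is
uniform on $R$. Note that $x$ and $y$ are then independent. A deterministic
protocol of cost $c$ partitions the inputs, according to transcript and
output, into at most $2^{c+1}$ rectangles, on each of which the output is
constant~\cite{KN}.

\subsection{Problem definition}\label{sec:def}

We treat both versions of the problem studied in~\cite{BCRVW}. In each, the
required output is the sign of $x\cdot y$.
\begin{itemize}
\item In $\GHD ng$, where $0<g\le n/2$, the inputs lie in $\cube n$ and
satisfy $|\Delta(x,y)-n/2|\ge g$, that is, $|x\cdot y|\ge 2g$.
\item In $\GHS{n,\gamma}$, where $0<\gamma\le1$, the inputs are unit vectors
in $\mathbb R^n$ and satisfy $|x\cdot y|\ge\gamma$.
\end{itemize}
For larger $g$ or $\gamma$ there are no valid inputs. Dividing sign vectors
by $\sqrt n$ shows that any protocol for $\GHS{n,\gamma}$ also solves
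$\GHD n{\gamma n/2}$. Both problems need cost at least $1$ when $\eps<1/2$,
because negating the input of the player who does not give the output
reverses the correct answer.

\subsection{Entropy}

The coordinates of a random point in a large set are hard to predict. We use
this in the following standard form.

\begin{fact}\label{fact:entropy}
Let $x$ be uniform on a nonempty set $A\subseteq\cube m$, and let
$a_i=\E[x_i\mid x_1,\dots,x_{i-1}]$. Then
\[
\sum_{i=1}^m\E[a_i^2]\le 2\ln\frac{2^m}{|A|}.
\]
\end{fact}

\begin{proof}
Let $h(a)$ be the entropy, in nats, of a random sign with mean $a$. Since
$h(0)=\ln2$, $h'(0)=0$ and $h''(a)=-1/(1-a^2)\le-1$, we have
$h(a)\le\ln2-a^2/2$ on $[-1,1]$. By the chain rule,
\[
\ln|A|=\sum_i H(x_i\mid x_1,\dots,x_{i-1})=\sum_i\E[h(a_i)]
\le m\ln2-\frac12\sum_i\E[a_i^2].\qedhere
\]
\end{proof}

\section{Main result}\label{sec:main}

Here is the general statement. We have not tried to optimize the constant.

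\begin{theorem}\label{thm:main}
Let $0\le\eps<1/2$, $0<\gamma\le1$ and $n\ge1$. Every $\eps$-error protocol
for $\GHD n{\gamma n/2}$ or for $\GHS{n,\gamma}$ has cost at least
\[
2^{-20}(1-2\eps)^4\,\min\{n,\,1/\gamma^2\}.
\]
\end{theorem}

Taking $\gamma=2/\sqrt n$ gives Theorems~\ref{thm:old}
and~\ref{thm:informal}. Since the longest of $k$ messages carries at least a
$1/k$ fraction of the bits, we also get the following.

\begin{corollary}\label{cor:rounds}
Let $0\le\eps<1/2$, $0<\gamma\le1$, $n\ge\eps^2/(4\gamma^2)$ and $k\ge1$.
Every $\eps$-error $k$-round protocol for $\GHS{n,\gamma}$ has a message of
at least $C/(k\gamma^2)$ bits, where $C=2^{-22}\eps^2(1-2\eps)^4$.
\end{corollary}

The main theorem of~\cite{BCRVW} is this statement with $k^2\ln k$ in place
of $k$, for $\eps\le1/50$ and $2\le k=O(1/(\gamma\ln(1/\gamma)))$, and with a
constant that is likewise proportional to $\eps^2$. It follows from the
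corollary because $k\le k^2\ln k$ for $k\ge2$.

\subsection{Proof outline}\label{sec:outline}

This subsection gives the whole proof of Theorem~\ref{thm:main} except for
Lemma~\ref{lem:variance}, which is proved in Section~\ref{sec:variance}. By
Section~\ref{sec:def}, it is enough to consider an $\eps$-error protocol for
$\GHD n{\gamma n/2}$. Let $c$ be its cost, and put $\delta=1-2\eps$ and
$N=\min\{n,1/\gamma^2\}$. As $c\ge1$, we may assume that $\delta^4N>2^{20}$.

\paragraph{Shrinking the gap.}
We first make the gap a small fraction of a standard deviation. Set
\[
m=\lfloor\delta^2N/2^{10}\rfloor,\qquad \tau=\delta\sqrt m/8 .
\]
Then $\delta^2N/2^{11}\le m\le n$ and $\tau\ge2$. Given $x,y\in\cube m$,
write $Z=x\cdot y$. The players repeat each coordinate
$t=\lfloor n/m\rfloor\ge n/(2m)$ times. Alice fills her remaining positions
with $1,1,1,\dots$ and Bob fills his with $1,-1,1,\dots$. The resulting
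vectors of length $n$ have inner product $tZ$ or $tZ+1$. If $|Z|\ge\tau$,
this number has the sign of $Z$, and its absolute value is at least
\[
\frac{t|Z|}2\ \ge\ \frac{n\tau}{4m}\ =\ \frac{\delta n}{32\sqrt m}
\ \ge\ \frac n{\sqrt N}\ \ge\ \gamma n .
\]
Running the given protocol on these vectors therefore produces, at cost $c$,
an output $P\in\{-1,1\}$ that equals the sign of $Z$ with probability at
least $1-\eps$ whenever $|Z|\ge\tau$.

\paragraph{Passing to uniform inputs.}
For fixed $x$ and $y$, the expectation of $PZ$ over the coins is at least
$\delta|Z|$ if $|Z|\ge\tau$, and at least $-|Z|$ otherwise. In both cases it
is at least $\delta|Z|-2\tau$.

Now let $x,y$ be independent and uniform on $\cube m$. Then $Z$ is a sum of
$m$ independent uniform signs, so $\E[Z^2]=m$ and $\E[Z^4]\le3m^2$.
H\"older's inequality $\E[Z^2]\le(\E|Z|)^{2/3}(\E[Z^4])^{1/3}$ gives
$\E|Z|\ge\sqrt{m/3}\ge\sqrt m/2$. Hence
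\begin{equation}\label{eq:lower}
\E[PZ]\ \ge\ \delta\sqrt m/2-2\tau\ =\ \delta\sqrt m/4 .
\end{equation}
Fix the coins so that~\eqref{eq:lower} still holds. The protocol is now
deterministic, and the next lemma applies to each of its rectangles.

\begin{lemma}[Variance on a rectangle]\label{lem:variance}
Every rectangle $R\subseteq\cube m\times\cube m$ satisfies
\[
\Var_R(x\cdot y)\ \ge\ m-2\ln\frac1{\mu(R)} .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ range over the rectangles of the protocol. On each of them $P$ is a
constant sign, so the Cauchy--Schwarz inequality and
Lemma~\ref{lem:variance} give
\begin{equation}\label{eq:upper}
\begin{aligned}
(\E[PZ])^2\ \le\ \sum_R\mu(R)\,(\E_R[Z])^2
&=\ m-\sum_R\mu(R)\Var_R(Z)\\
&\le\ 2\sum_R\mu(R)\ln\frac1{\mu(R)}\ \le\ 2\ln(2^{c+1})\ \le\ 4c .
\end{aligned}
\end{equation}
The equality uses $\sum_R\mu(R)\E_R[Z^2]=\E[Z^2]=m$, and the last sum is the
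entropy of a distribution on at most $2^{c+1}$ points. Together
with~\eqref{eq:lower}, this yields
$c\ge\delta^2m/64\ge\delta^4N/2^{17}$.
\end{proof}

\subsection{The main variance estimate}\label{sec:variance}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
All expectations here are over $(x,y)$ uniform on $R=A\times B$. Define
\begin{align*}
a_i&=\E[x_i\mid x_1,\dots,x_{i-1}], & u_i&=x_i-a_i, & \alpha_i&=\E[a_i^2],\\
b_i&=\E[y_i\mid y_{i+1},\dots,y_m], & v_i&=y_i-b_i, & \beta_i&=\E[b_i^2].
\end{align*}
The variable $u_i$ is orthogonal to every function of $x_1,\dots,x_{i-1}$.
These functions include the constants, $a_i$, and $x_j$ and $u_j$ for $j<i$.
In particular $\E[u_ix_i]=\E[u_i^2]=1-\alpha_i$. In the same way, $v_i$ is
orthogonal to the constants, to $b_i$, and to $y_j$ and $v_j$ for $j>i$, and
$\E[v_iy_i]=\E[v_i^2]=1-\beta_i$.

Put $Z=x\cdot y$, $W=u\cdot v$ and $S=\sum_i(1-\alpha_i)(1-\beta_i)$. Since
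$x$ and $y$ are independent, $\E[W]=0$ and
\[
\E[W^2]=\sum_{i,j}\E[u_iu_j]\,\E[v_iv_j]=S,\qquad
\E[WZ]=\sum_{i,j}\E[u_ix_j]\,\E[v_iy_j]=S .
\]
Indeed, in both sums the first factor vanishes when $j<i$ and the second
vanishes when $j>i$. Therefore $0\le\Var(Z-W)=\Var(Z)-2S+S$, and so
\[
\Var(Z)\ \ge\ S\ \ge\ m-\sum_i\alpha_i-\sum_i\beta_i
\ \ge\ m-2\ln\frac{2^m}{|A|}-2\ln\frac{2^m}{|B|}
\ =\ m-2\ln\frac1{\mu(R)} .
\]
The last inequality is Fact~\ref{fact:entropy}, applied to $A$ and, with the
coordinates reversed, to $B$.
\end{proof}

\paragraph{Why opposite orders?}
They make the matrix $(\E[u_ix_j])_{i,j}$ upper triangular and the matrix
$(\E[v_iy_j])_{i,j}$ lower triangular. The two overlap only on the diagonal,
so no correlation between different coordinates ever has to be estimated.
With the same order on both sides, the inequality $\Var(Z)\ge S$ would be
false. For example, take $m=2$, $A=\{x:x_1=x_2\}$ and $B=\{y:y_1=-y_2\}$.
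Then $Z$ is identically zero, but reading both vectors from the left would
give $S=1$.

\end{document}
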